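\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}

\title[Variational principle without quasilocality]{Variational principle for\\random fields without quasilocality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gibbs measures, variational principle, weakly Gibbsian measures, loop models}

\begin{document}

\begin{abstract}
The classical variational principle identifies the minimizers of the specific free energy with the shift-invariant Gibbs measures when $\sum_{A\ni0}\sup_\omega|\Phi_A(\omega)|$ is finite. We prove that it remains true when the sum and the supremum are interchanged. No continuity is assumed, and the specification may be discontinuous almost everywhere. The principle therefore holds in every dimension for models with bounded weights on clusters, level sets, or loops, however many infinite such objects there are. Under hard constraints we prove that minimizers and torus limits are Gibbs measures. This covers the loop $O(n)$ model on $\Z^d$ for all $d\geq2$ and all real $n>0$.
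\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Long-range interactions and continuity}
A shift-invariant random field can be in equilibrium in two senses. It may minimize the specific free energy, or it may solve the Dobrushin--Lanford--Ruelle (DLR) equations. The variational principle says that the two are equivalent. It is a theorem for absolutely summable potentials \cite{LR,RUELLE,GEORGII}, whose specifications are \emph{quasilocal}, that is, continuous in the boundary condition.

Many natural specifications are not quasilocal, and two weaker notions have been studied \cite{MRV}. A DLR state is \emph{almost Gibbs} if its specification is continuous almost everywhere. It is \emph{weakly Gibbs} if the specification comes from a potential whose Hamiltonians converge almost everywhere. The delicate half of the principle is that minimizers are DLR states. This is known for minimizers that are carried by the continuity points of the specification, and under related hypotheses on the convergence of conditional probabilities \cite{FLR,KLR,EV,LT}. For weakly Gibbs measures it is false in general. K\"ulske, Le Ny, and Redig \cite{KLR} found a counterexample in the random field Ising model, and suggested that this class is too broad for a thermodynamic formalism.

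The closest work to ours is that of Lammers and Tassy \cite{LT}. For weakly dependent specifications they reduce the principle to showing that every minimizer is carried by continuity points. This must be checked model by model. For the random-cluster model \cite{SEPPALAINEN,GRIMMETT} and the loop $O(n)$ model on the hexagonal lattice, it follows from the uniqueness theorem of Burton and Keane \cite{BK}. Lammers and Tassy expect the principle to hold whenever the long-range interaction comes from weights on large geometrical objects.

The route through continuity does not reach that far. The Burton--Keane argument does not bound the number of infinite paths of a loop model if paths may cross or if $d\geq3$, and for $d\geq 3$ infinitely many are expected \cite{GUW,NAHUM}; see \cite{QT} for rigorous results on macroscopic loops. The weight of a local move then seems to depend on how these paths are joined at infinity. Even a unique infinite cluster destroys continuity if the weight of a cluster depends on its shape.

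\subsection{Boundedly summable potentials}
We call a shift-invariant potential $\Phi$ \emph{boundedly summable} if
\begin{equation}\label{eq_norm}
 \|\Phi\|:=\sup_\omega\sum_{A\ni0}|\Phi_A(\omega)|<\infty .
\end{equation}
Absolute summability is the same condition with the supremum inside the sum. The difference is substantial. The origin belongs to infinitely many possible clusters, but to at most one actual cluster. Any bounded weight on finite clusters thus satisfies \eqref{eq_norm}, while even the cluster weight of the random-cluster model is not absolutely summable. Condition \eqref{eq_norm} imposes no decay: the whole sum may sit on a single set $A$ of arbitrary size.

\subsection{Main results}
We prove the full variational principle for all boundedly summable potentials, in every dimension and for every standard Borel state space. Minimizers exist, and they are exactly the shift-invariant DLR states. In particular, DLR states exist, which is not obvious for a discontinuous specification. Under hard constraints of finite range on a finite state space, we prove that minimizers are DLR states, and so are the averaged limits of finite-volume Gibbs measures.

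This confirms the expectation of \cite{LT} for bounded weights, with one necessary amendment: the minimizers are DLR states, but need not be almost Gibbs. We give a cluster model which has no almost Gibbs measure at all. Limits of finite-volume measures in such models carry a hidden wiring at infinity, in the sense of Halberstam and Hutchcroft \cite{HH}. Our theorem shows that for shift-invariant limits this wiring has no effect on the conditional probabilities. For loop models this in turn determines the law of the wiring among the infinite paths through a site.

The proof improves a non-DLR measure by resampling a sparse array of blocks. That strategy is standard for local or quasilocal interactions \cite{BS,MEYEROVITCH,BGMT}, where distant blocks hardly interact. In our setting two blocks may interact at full strength at any distance. The new step is Lemma~\ref{lemma_energy_cost}, which shows that these interactions are nevertheless negligible on average. It is similar in spirit to the differentiability of the number of clusters per site in Bernoulli percolation \cite{AKN}, but uses neither independence nor geometry.

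Condition \eqref{eq_norm} cannot simply be dropped: we show that the principle can fail if the sum over $|A|\leq m$ grows like $m^{1/2+\varepsilon}$. We do not determine the exact threshold. Models in a random environment, whose cluster weights grow with the volume, are outside the scope of this paper.

\subsection{Structure}
Section~\ref{s_def} fixes notation and Section~\ref{s_main} states the theorems. Section~\ref{s_sfe} constructs minimizers and shows that DLR states are among them. Section~\ref{s_min} proves that minimizers are DLR states. Section~\ref{s_app} treats the examples.

\section{Definitions}\label{s_def}

\subsection{Random fields and entropy}
Let $S:=\Z^d$ with $d\geq1$, and let $E$ be a standard Borel space with a probability measure $\lambda$. A \emph{random field} is a probability measure on $\Omega:=E^S$. The letters $A$ and $V$ denote nonempty finite subsets of $S$, and $\mu_A$ is the marginal of $\mu$ on $E^A$. Shifts act by $(\theta_x\omega)_y:=\omega_{x+y}$. We use the cubes
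\[
 \Delta_m:=\{-m,\dots,m\}^d,\qquad \Lambda_N:=\{1,\dots,N\}^d .
\]
Random fields \emph{converge locally} if the expectations of all bounded measurable functions of finitely many spins converge.

We write $\cH(\mu|\nu)$ for relative entropy, and $\cH(\rho):=\cH(\rho|\lambda^A)$ for a probability measure $\rho$ on $E^A$. We use the chain rule, joint convexity, lower semicontinuity under setwise convergence, Pinsker's inequality, and the superadditivity $\cH(\rho)\geq\sum_i\cH(\rho_{A_i})$ for disjoint sets $A_i\subset A$.

For $C\geq1$, a probability measure $\rho$ on $E^\Lambda$, $\Lambda\subset S$, is \emph{$C$-dominated} if $\rho_A\leq C^{|A|}\lambda^A$ for all $A\subset\Lambda$. A sequence is \emph{dominated} if its members are $C$-dominated for a common $C$. A dominated sequence of random fields has a locally convergent subsequence with a dominated limit. This follows from weak compactness in $L^2(\lambda^{\Delta_m})$, a diagonal argument, and Kolmogorov's extension theorem.

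\subsection{Hard constraints}
We treat two settings at once.
\begin{enumerate}
 \item[(U)] \emph{Unconstrained}: $E$ is arbitrary, $r:=0$, and every pattern is allowed.
 \item[(C)] \emph{Constrained}: $E$ is finite, $\lambda$ is uniform, and a set of allowed patterns in $E^{\Delta_r}$ is given for some $r\geq1$.
\end{enumerate}
A configuration on $\Lambda\subset S$ is \emph{admissible} if every translate of $\Delta_r$ inside $\Lambda$ carries an allowed pattern. A measure is admissible if it is carried by such configurations. We assume that the set $X\subset\Omega$ of admissible configurations is nonempty. In setting (C) every probability measure is $|E|$-dominated.

Let $\lambda_V$ be the kernel which keeps the spins outside $V$ and resamples those in $V$ from $\lambda^V$, conditioned on all translates of $\Delta_r$ that meet $V$ carrying allowed patterns. If that event is empty we do not condition. The law of the new spins depends only on the spins in $(V+\Delta_{2r})\setminus V$, and $\lambda_V$ preserves admissibility. For bounded measurable $f$, define the tilted kernel $\lambda_V^f$ by $\lambda_V^fg:=\lambda_V(ge^{-f})/\lambda_V(e^{-f})$.

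\subsection{Potentials and DLR states}
A \emph{potential} is a family of measurable functions $\Phi_A:\Omega\to\mathbb R$ such that $\Phi_A$ depends only on $\omega_A$ and $\Phi_{A+x}=\Phi_A\circ\theta_x$. Except in Subsection~\ref{ss_unbounded}, we assume \eqref{eq_norm}. Then
\begin{equation}\label{eq_load}
 \sum_A|A\cap V|\,|\Phi_A|\leq|V|\,\|\Phi\|
\end{equation}
pointwise. Define the Hamiltonians and the specification by
\[
 H_V:=\sum_{A\cap V\neq\varnothing}\Phi_A,\qquad U_N:=\sum_{A\subset\Lambda_N}\Phi_A,\qquad \gamma_V:=\lambda_V^{H_V}.
\]
A \emph{DLR state} is an admissible random field $\mu$ with $\mu\gamma_V=\mu$ for every $V$. Put $M_V:=e^{2|V|\|\Phi\|}$. If $f$ is any partial sum of the series $H_V$, then
\begin{equation}\label{eq_tilt}
 M_V^{-1}\lambda_V\leq\lambda_V^f\leq M_V\lambda_V .
\end{equation}
For every random field $\mu$, the tails
\[
 \tau_\mu(V,L):=\sum_{A\cap V\neq\varnothing,\ A\not\subset\Delta_L}\mu(|\Phi_A|)
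\]
tend to zero as $L\to\infty$, since the full series converges by \eqref{eq_load}. We abbreviate $\tau_\mu(L):=\tau_\mu(\{0\},L)$. This convergence is not uniform in $\mu$.

\subsection{The specific free energy}
For a shift-invariant random field $\mu$, set
\[
 s(\mu):=\lim_{N\to\infty}\frac{\cH(\mu_{\Lambda_N})}{|\Lambda_N|},\qquad
 u(\mu):=\mu(\varphi),\qquad
 \varphi:=\sum_{A\ni0}\frac{\Phi_A}{|A|}.
\]
The limit exists in $[0,\infty]$ by superadditivity \cite[Chapter~15]{GEORGII}. The \emph{specific free energy} is $F:=s+u$. A \emph{minimizer} is an admissible shift-invariant random field which minimizes $F$ among all such fields.

\subsection{Finite-volume approximations}\label{ss_finite}
For a probability measure $\rho$ on $E^{\Lambda_N}$, let $F_N(\rho):=\cH(\rho)+\rho(U_N)$. Its \emph{average} is the random field $\bar\rho$ given by
\[
 \bar\rho(f):=\frac1{|\Lambda_N|}\sum_{x\in\Lambda_N}(\rho\times\lambda^{S\setminus\Lambda_N})(f\circ\theta_x).
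\]
Averaging preserves $C$-domination. Local limits of averages as $N\to\infty$ are shift-invariant, and they are admissible if the measures are.

The \emph{boundary layer} of $\Lambda_N$ consists of the sites $x\in\Lambda_N$ with $x+\Delta_{2r}\not\subset\Lambda_N$. It is empty in setting (U). Let $\rho_N$ be admissible probability measures on $E^{\Lambda_N}$, with $N$ ranging over an infinite set. We call the sequence $(\rho_N)$ \emph{almost minimal} if
\[
 F_N(\rho_N)\leq\inf_\rho F_N(\rho)+o(|\Lambda_N|),
\]
where $\rho$ ranges over the admissible measures with the same marginal as $\rho_N$ on the boundary layer.

Here is the basic example. Suppose that under $\rho_N$, given the boundary layer, the other spins have a density proportional to $e^{-U_N-W_N}$ on the admissible fillings, where $\sup|W_N|=o(|\Lambda_N|)$. Then $\rho_N$ minimizes $F_N(\rho)+\rho(W_N)$ over the same measures $\rho$, so $(\rho_N)$ is almost minimal.

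\section{Main results}\label{s_main}

\subsection{The variational principle}
\begin{theorem}\label{thm_vp}
Let $\Phi$ be boundedly summable.
\begin{enumerate}
 \item The specific free energy has a minimizer.
 \item Every minimizer is a DLR state.
 \item In setting \textup{(U)}, every shift-invariant DLR state is a minimizer.
\end{enumerate}
\end{theorem}

The restriction in (3) is needed already for $\Phi=0$: a frozen configuration of a constrained model can carry a DLR state which is not a minimizer.

\subsection{Limits of finite-volume Gibbs measures}
Part (2) is a special case of the next theorem. Under hard constraints, this also applies to limits that are not minimizers.

\begin{theorem}\label{thm_limits}
Let $\Phi$ be boundedly summable, and let $(\rho_N)$ be dominated and almost minimal. If $\bar\rho_N$ converges locally to $\mu$, then $\mu$ is a shift-invariant DLR state.
\end{theorem}

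\subsection{Weakly dependent specifications}
Following \cite{LT}, a shift-invariant specification is \emph{weakly dependent} if its kernels in $V$ for any two boundary conditions have marginals on $E^V$ within a factor $e^{b(V)}$ of each other, where $b(V)<\infty$ and $b(\Delta_m)=o(|\Delta_m|)$. For random fields $\mu$ and $\nu$ with $\mu$ shift-invariant, write
\[
 h(\mu|\gamma):=\lim_{m\to\infty}\frac{\cH(\mu_{\Delta_m}|(\nu\gamma_{\Delta_m})_{\Delta_m})}{|\Delta_m|},\qquad
 h(\mu|\nu):=\lim_{m\to\infty}\frac{\cH(\mu_{\Delta_m}|\nu_{\Delta_m})}{|\Delta_m|}.
\]
The first limit does not depend on $\nu$ if $\gamma$ is weakly dependent. Say that $\Phi$ has \emph{connected supports} if, for some $R$, the function $\Phi_A$ vanishes unless $A$ is connected by steps of $\ell^\infty$-length at most $R$.

\begin{corollary}\label{cor_weak}
In setting \textup{(U)}, let $\Phi$ be boundedly summable with connected supports. Then $\gamma$ is weakly dependent and $h(\cdot|\gamma)=F-\min F$. If $\nu$ is a shift-invariant DLR state, then the following are equivalent for a shift-invariant random field $\mu$:
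\begin{enumerate}
 \item $\mu$ is a DLR state,
 \item $h(\mu|\gamma)=0$,
 \item $h(\mu|\nu)=0$,
 \item $\mu$ is the local limit of $\nu^m\gamma_{\Delta_m}$ for some random fields $\nu^m$.
\end{enumerate}
\end{corollary}

\section{The specific free energy}\label{s_sfe}

This section proves parts (1) and (3) of Theorem~\ref{thm_vp}. We first show that the energy, unlike the specification, behaves continuously.

\subsection{Continuity of the energy}
\begin{lemma}\label{lemma_energy}
If $\mu$ is shift-invariant, then $\mu(U_N)/|\Lambda_N|\to u(\mu)$. If $(\rho_N)$ is dominated and $\bar\rho_N\to\mu$ locally, then $\rho_N(U_N)/|\Lambda_N|\to u(\mu)$.
\end{lemma}

\begin{proof}
Define
\[
 \varphi_R:=\sum_{0\in A\subset\Delta_R}\frac{\Phi_A}{|A|},\qquad
 \psi_R:=\sum_{0\in A\not\subset\Delta_R}\frac{|\Phi_A|}{|A|}.
\]
Share each term of $U_N$ equally among the sites of its support. This gives, pointwise on $\Omega$,
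\[
 \Big|U_N-\sum_{x\in\Lambda_N}\varphi_R\circ\theta_x\Big|
 \leq\sum_{x\in\Lambda_N}\psi_R\circ\theta_x+\|\Phi\|\cdot|\{x\in\Lambda_N:x+\Delta_R\not\subset\Lambda_N\}|.
\]
The last term is $o(|\Lambda_N|)$ for fixed $R$. Since $|\varphi-\varphi_R|\leq\psi_R$ and $\mu(\psi_R)\leq\tau_\mu(R)\to0$, the first claim follows. For the second, $\bar\rho_N(\varphi_R)\to\mu(\varphi_R)$, so it suffices that $\nu(\psi_R)\to0$ uniformly over $C$-dominated random fields $\nu$. Splitting the sum according to whether $|A|\leq K$, we get
\[
 \nu(\psi_R)\leq C^K\tau_{\lambda^S}(R)+\|\Phi\|/K .
\]
Let $R\to\infty$ and then $K\to\infty$.
\end{proof}

\subsection{Existence of minimizers}
\begin{lemma}\label{lemma_exist}
There exists a dominated minimizer. For every minimizer $\mu$, the sequence $(\mu_{\Lambda_N})$ is almost minimal.
\end{lemma}

\begin{proof}
Let $\nu_N$ have density $e^{-U_N}/Z_N$ with respect to $\lambda^{\Lambda_N}$ on the admissible configurations, and density zero elsewhere. For admissible $\rho$,
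\begin{equation}\label{eq_gibbs}
 F_N(\rho)=\cH(\rho|\nu_N)-\log Z_N\geq-\log Z_N .
\end{equation}
Put $f_N:=-\log Z_N/|\Lambda_N|$, so that $|f_N|$ is bounded. If $\mu$ is admissible and shift-invariant, then $F_N(\mu_{\Lambda_N})/|\Lambda_N|\to F(\mu)$ by Lemma~\ref{lemma_energy}. Hence $F(\mu)\geq\limsup f_N$.

The sequence $(\nu_N)$ is dominated; in setting (U) this follows from \eqref{eq_tilt} with $C=e^{2\|\Phi\|}$. Pass to a subsequence along which $f_N\to\liminf f_N$ and $\bar\nu_N$ converges locally to some $\nu$. The translates of a cube $B$ split into $|B|$ tilings of $S$. Superadditivity on each tiling, and then convexity, give
\[
 \cH((\bar\nu_N)_B)\leq|B|\,\cH(\nu_N)/|\Lambda_N| .
\]
By lower semicontinuity, $s(\nu)\leq\liminf\cH(\nu_N)/|\Lambda_N|$ along the subsequence. With Lemma~\ref{lemma_energy} and $F_N(\nu_N)=-\log Z_N$, this yields $F(\nu)\leq\liminf f_N$.

Thus $\nu$ is a dominated minimizer and $f_N\to\min F$. For any minimizer $\mu$ we now have $F_N(\mu_{\Lambda_N})=-\log Z_N+o(|\Lambda_N|)$, and almost minimality follows from \eqref{eq_gibbs}.
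\end{proof}

\subsection{DLR states are minimizers}
Boundary terms need not be uniformly small under \eqref{eq_norm}, so we bound them in expectation.

\begin{lemma}\label{lemma_first_half}
In setting \textup{(U)}, every shift-invariant DLR state $\mu$ is a minimizer.
\end{lemma}

\begin{proof}
Let $\nu$ be a $C$-dominated minimizer, with $C\geq e^{2\|\Phi\|}$. Write $\Lambda:=\Lambda_N$ and $\pi:=\nu_\Lambda\times\mu_{S\setminus\Lambda}$. For each boundary condition $\omega$, the law of the spins in $\Lambda$ under $\gamma_\Lambda(\cdot,\omega)$ minimizes $\rho\mapsto\cH(\rho)+\rho(H_\Lambda(\,\cdot\,\omega_{S\setminus\Lambda}))$. Compare it with $\nu_\Lambda$ and integrate over $\mu$. Convexity and the DLR equation give
\begin{equation}\label{eq_compare}
 \cH(\mu_\Lambda)+\mu(H_\Lambda)\leq\cH(\nu_\Lambda)+\pi(H_\Lambda).
\end{equation}
Let $\cA$ be the family of sets that meet both $\Lambda$ and its complement, so that $H_\Lambda=U_N+\sum_{A\in\cA}\Phi_A$. For each $R$,
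\[
 \sum_{A\in\cA}\mu(|\Phi_A|)\leq|\Lambda|\,\tau_\mu(R)+\|\Phi\|\cdot|\{x\in\Lambda:x+\Delta_R\not\subset\Lambda\}|,
\]
so the left side is $o(|\Lambda|)$. If $|A\cap\Lambda|\leq K$, then domination of $\nu$, the DLR equation in $A\cap\Lambda$, and \eqref{eq_tilt} give
\[
 \pi_A\leq C^K\,\lambda^{A\cap\Lambda}\times\mu_{A\setminus\Lambda}\leq C^{2K}\mu_A .
\]
The sets with $|A\cap\Lambda|>K$ contribute at most $|\Lambda|\|\Phi\|/K$, by \eqref{eq_load}. Therefore
\[
 \sum_{A\in\cA}\pi(|\Phi_A|)\leq C^{2K}o(|\Lambda|)+|\Lambda|\|\Phi\|/K
\]
for every $K$, and this sum is $o(|\Lambda|)$ too. Dividing \eqref{eq_compare} by $|\Lambda|$ and letting $N\to\infty$ gives $F(\mu)\leq F(\nu)$.
\end{proof}

\section{Minimizers of the specific free energy}\label{s_min}

This section proves Theorem~\ref{thm_limits} and completes the proof of Theorem~\ref{thm_vp}.

\subsection{Finite energy}
The first lemma adapts the argument of \cite[Lemma~4.1 and Corollary~5.6]{LT}. It does not assume domination.

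\begin{lemma}\label{lemma_finite_energy}
Suppose that $(\rho_N)$ is almost minimal and that $\bar\rho_N\to\mu$ locally. Then for every $V$,
\begin{equation}\label{eq_finite_energy}
 \mu\lambda_V\leq M_V\,\mu .
\end{equation}
In setting \textup{(U)} we also have $\mu_V\leq M_V\lambda^V$.
\end{lemma}

\begin{proof}
Let $\pi_N$ agree with $\rho_N$ on the boundary layer, and give the other spins a conditional density proportional to $e^{-U_N}$ on the admissible fillings. By the chain rule and almost minimality,
\[
 \cH(\rho_N|\pi_N)=F_N(\rho_N)-F_N(\pi_N)=o(|\Lambda_N|).
\]
Fix a cube $B\supset V+\Delta_{2r}$. Let $\cK$ be the set of probability measures $\rho$ on $E^B$ such that $\rho\lambda_V\leq M_V\rho$ and, in setting (U), also $\rho_V\leq M_V\lambda^V$. These inequalities are linear, so $\cK$ is closed under mixtures and under setwise limits. We identify measures on translates of $B$ with measures on $B$.

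Suppose that $B+x\subset\Lambda_N$. Then $V+x$ avoids the boundary layer. Under $\pi_N$, the law of the spins in $V+x$ given all others is a tilt of $\lambda_{V+x}$ to which \eqref{eq_tilt} applies. The kernel $\lambda_{V+x}$ involves only spins in $B+x$. Hence the $\pi_N$-law of the spins in $B+x$, given any set of spins outside $B+x$, lies almost surely in $\cK$.

Take disjoint translates $B+x_i\subset\Lambda_N$ and apply the chain rule, conditioning each one on its predecessors. By joint convexity there are $\kappa_{x_i}\in\cK$ with
\[
 \sum_i\cH((\rho_N)_{B+x_i}|\kappa_{x_i})\leq\cH(\rho_N|\pi_N).
\]
Summing over the $|B|$ tilings, we get
\[
 \sum_{x:\,B+x\subset\Lambda_N}\cH((\rho_N)_{B+x}|\kappa_x)=o(|\Lambda_N|).
\]
By convexity and Pinsker's inequality, the total variation distance from $(\bar\rho_N)_B$ to $\cK$ tends to zero. Thus $\mu_B\in\cK$. As $B$ is arbitrary, \eqref{eq_finite_energy} holds on all local events, and hence on all events.
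\end{proof}

\subsection{The energy of a sparse resampling}\label{ss_sparse}
Fix $V$, and let $L$ be so large that $V+\Delta_{2r}\subset\Delta_L$. Define the truncated Hamiltonian and kernel
\[
 H^L:=\sum_{A\cap V\neq\varnothing,\ A\subset\Delta_L}\Phi_A,\qquad \kappa^L:=\lambda_V^{H^L}.
\]
For $y\in S$, call $V+y$ the \emph{block} and $\Delta_L+y$ the \emph{cell} at $y$. Write $\kappa_y$ for the translate of $\kappa^L$ by $y$. It resamples the block, using only the other spins in the cell.

The cells at the points of $\Gamma:=(2L+1)\Z^d$ partition $S$. If $Y$ is contained in a translate of $\Gamma$, then the kernels $\kappa_y$, $y\in Y$, act on disjoint cells, and we write $\kappa_Y$ for their simultaneous independent application. For shift-invariant $\mu$, the random field
\[
 \mu^L:=\frac1{|\Delta_L|}\sum_{a\in\Delta_L}\mu\kappa_{\Gamma+a}
\]
is again shift-invariant. The next lemma says that the energy cost per block is that of a single block.

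\begin{lemma}\label{lemma_energy_cost}
Let $\mu$ be shift-invariant and satisfy \eqref{eq_finite_energy}. Then
\[
 |\Delta_L|\,\big(u(\mu^L)-u(\mu)\big)=\mu\kappa^L(H^L)-\mu(H^L)+\varepsilon_L,
\]
where for every integer $K\geq1$,
\begin{equation}\label{eq_error}
 |\varepsilon_L|\leq\big(1+M_V^{2K}\big)\,\tau_\mu(V,L)+\frac{2|V|\|\Phi\|}K .
\end{equation}
In particular, $\varepsilon_L\to0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Put $\mu':=\mu\kappa_\Gamma$, which is invariant under shifts by $\Gamma$, and $D(A):=\mu'(\Phi_A)-\mu(\Phi_A)$. Shift invariance of $\mu$ gives
\[
 |\Delta_L|\,\big(u(\mu^L)-u(\mu)\big)=\sum_{x\in\Delta_L}\sum_{A\ni x}\frac{D(A)}{|A|},
\]
and the series converges absolutely. The function $D$ is constant on $\Gamma$-orbits of finite sets, and the orbit of $A$ appears exactly $|A|$ times on the right. So the right side is the sum of $D$ over all orbits.

Let $Y(A):=\{y\in\Gamma:A\cap(V+y)\neq\varnothing\}$ and $k(A):=|Y(A)|$. If $k(A)=0$, then $D(A)=0$. Otherwise exactly $k(A)$ members of the orbit of $A$ meet $V$. Consequently
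\begin{equation}\label{eq_share}
 |\Delta_L|\,\big(u(\mu^L)-u(\mu)\big)=\sum_{A\cap V\neq\varnothing}\frac{D(A)}{k(A)} .
\end{equation}
We split the sets in \eqref{eq_share} into three classes.

\emph{Sets inside the cell.} If $A\subset\Delta_L$, then $k(A)=1$. These sets contribute exactly $\mu\kappa^L(H^L)-\mu(H^L)$.

\emph{Sets that leave the cell and meet many blocks.} Apply \eqref{eq_load} under $\mu$ and under $\mu'$. The sets with $k(A)>K$ contribute at most $2|V|\|\Phi\|/K$ in absolute value.

\emph{Sets that leave the cell and meet few blocks.} Suppose that $k(A)\leq K$. Resampling a block that misses $A$ affects neither $\omega_A$ nor the other resamplings. Hence $\mu'_A=(\mu\kappa_{Y(A)})_A$. By \eqref{eq_tilt}, \eqref{eq_finite_energy}, and shift invariance, $\mu\kappa_y\leq M_V^2\mu$ for every $y$. Kernels preserve inequalities between measures, so iteration gives
\[
 \mu\kappa_{Y(A)}\leq M_V^{2K}\mu .
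\]
Thus $|D(A)|\leq(1+M_V^{2K})\mu(|\Phi_A|)$, and these sets contribute at most the first term of \eqref{eq_error}.

This proves \eqref{eq_error}. Let $L\to\infty$ and then $K\to\infty$.
\end{proof}

\subsection{The entropy of a sparse resampling}
\begin{lemma}\label{lemma_entropy_gain}
Under the hypotheses of Theorem~\ref{thm_limits},
\[
 \cH\big(\mu_{\Delta_L}\big|(\mu\kappa^L)_{\Delta_L}\big)\leq\varepsilon_L .
\]
\end{lemma}

\begin{proof}
The limit $\mu$ is admissible and shift-invariant, and it satisfies \eqref{eq_finite_energy} by Lemma~\ref{lemma_finite_energy}. So $\varepsilon_L$ is defined. For $a\in\Delta_L$, let $Y_a$ be the set of $y\in\Gamma+a$ whose cell lies in $\Lambda_N$, and put $\rho_N^a:=\rho_N\kappa_{Y_a}$. This measure is admissible and agrees with $\rho_N$ on the boundary layer. By almost minimality,
\begin{equation}\label{eq_no_gain}
 \liminf_{N\to\infty}\frac1{|\Lambda_N|}\sum_{a\in\Delta_L}\big(F_N(\rho_N^a)-F_N(\rho_N)\big)\geq0 .
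\end{equation}

We start with the energy. The mixtures $\rho_N':=|\Delta_L|^{-1}\sum_a\rho_N^a$ are dominated: in setting (U), resampling multiplies the constant $C$ by at most $M_V$. If $f$ is bounded and local, then so is $g:=|\Delta_L|^{-1}\sum_a\kappa_{\Gamma+a}f$. Moreover, $\rho_N'(f\circ\theta_x)=\rho_N(g\circ\theta_x)$ for all $x\in\Lambda_N$ beyond a bounded distance from the boundary. Hence the averages of $\rho_N'$ converge locally to $\mu^L$. Lemmas~\ref{lemma_energy} and~\ref{lemma_energy_cost} give
\begin{equation}\label{eq_energy_part}
 \frac1{|\Lambda_N|}\sum_{a}\big(\rho_N^a(U_N)-\rho_N(U_N)\big)\longrightarrow\mu\kappa^L(H^L)-\mu(H^L)+\varepsilon_L .
\end{equation}

We turn to the entropy. Let $J(\omega)$ be the entropy, relative to $\lambda^V$, of the law of the new spins under $\kappa^L(\cdot,\omega)$. This is a bounded function of $\omega_{\Delta_L\setminus V}$. For a probability measure $\sigma$ on $E^{\Delta_L}$, let
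\[
 G(\sigma):=\cH\big(\sigma\,\big|\,\lambda^V\times\sigma_{\Delta_L\setminus V}\big)
\]
be the conditional relative entropy of the block given the rest of the cell. The functional $G$ is convex and lower semicontinuous under setwise convergence.

Let $T$ be the set of sites of $\Lambda_N$ outside the blocks at $Y_a$. The measures $\rho_N$ and $\rho_N^a$ agree on $T$, and under $\rho_N^a$ the blocks are independent given the spins in $T$. The chain rule gives
\begin{align*}
 \cH(\rho_N^a)&=\cH((\rho_N)_T)+\sum_{y\in Y_a}\rho_N(J\circ\theta_y),\\
 \cH(\rho_N)&\geq\cH((\rho_N)_T)+\sum_{y\in Y_a}G\big((\rho_N)_{\Delta_L+y}\big).
\end{align*}
In the second line, the chain rule conditions each block on $T$ and on the earlier blocks. Conditioning only on the rest of its cell can only decrease the term, by convexity. All terms are finite by domination.

As $a$ varies, the sets $Y_a$ partition the set of all $y$ whose cell lies in $\Lambda_N$. Subtract the two lines, sum over $a$, and use the properties of $G$ to obtain
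\begin{equation}\label{eq_entropy_part}
 \limsup_{N\to\infty}\frac1{|\Lambda_N|}\sum_a\big(\cH(\rho_N^a)-\cH(\rho_N)\big)\leq\mu(J)-G(\mu_{\Delta_L}).
\end{equation}

Finally, on admissible configurations the density of the new spins with respect to $\lambda^V$ has the form $e^{-H^L-z}$, for a bounded function $z$ of $\omega_{\Delta_L\setminus V}$. Therefore
\begin{align*}
 \mu(J)&=-\mu\kappa^L(H^L)-\mu(z),\\
 \cH\big(\mu_{\Delta_L}\big|(\mu\kappa^L)_{\Delta_L}\big)&=G(\mu_{\Delta_L})+\mu(H^L)+\mu(z).
\end{align*}
The right sides of \eqref{eq_energy_part} and \eqref{eq_entropy_part} thus add up to $\varepsilon_L-\cH(\mu_{\Delta_L}|(\mu\kappa^L)_{\Delta_L})$. This is nonnegative by \eqref{eq_no_gain}.
\end{proof}

\subsection{The DLR equations}
\begin{proof}[Proof of Theorem~\ref{thm_limits}]
Fix $V$ and a bounded local function $f$. By Lemmas~\ref{lemma_energy_cost} and~\ref{lemma_entropy_gain} and Pinsker's inequality, $\mu(\kappa^Lf)\to\mu(f)$ as $L\to\infty$. On the other hand, $H^L\to H_V$ pointwise and boundedly. Dominated convergence gives $\kappa^Lf\to\gamma_Vf$ pointwise, and then $\mu(\kappa^Lf)\to\mu(\gamma_Vf)$. Hence $\mu=\mu\gamma_V$.
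\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_vp}]
Parts (1) and (3) are Lemmas~\ref{lemma_exist} and~\ref{lemma_first_half}. Let $\mu$ be a minimizer. The sequence $(\mu_{\Lambda_N})$ is almost minimal by Lemma~\ref{lemma_exist}, and its averages converge locally to $\mu$. It is dominated, by Lemma~\ref{lemma_finite_energy} in setting (U) and automatically in setting (C). Theorem~\ref{thm_limits} gives part (2).
\end{proof}

\section{Applications}\label{s_app}

\subsection{Potentials with connected supports}
\begin{proof}[Proof of Corollary~\ref{cor_weak}]
Suppose that $\Phi_A\not\equiv0$ and that $A$ meets both $\Lambda_N$ and its complement. Then $A$ contains a site of $\Lambda_N$ within distance $R$ of the complement. By \eqref{eq_load}, $|H_{\Lambda_N}-U_N|\leq b_N$ with $b_N=O(N^{d-1})$. So every finite-volume Gibbs measure on $\Lambda_N$ is within a factor $e^{2b_N}$ of the measure $\nu_N$ in \eqref{eq_gibbs}. Together with \eqref{eq_tilt}, this proves weak dependence. By \eqref{eq_gibbs} and $f_N\to\min F$, it also proves $h(\cdot|\gamma)=F-\min F$.

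Theorem~\ref{thm_vp} now shows that (1) and (2) are equivalent. For any weakly dependent $\gamma$, conditions (2) and (4) are equivalent \cite[Lemma~5.3]{LT}, and $h(\mu|\nu)=h(\mu|\gamma)$ whenever $h(\nu|\gamma)=0$ \cite[Lemma~5.7]{LT}.
\end{proof}

\subsection{Weights on clusters and level sets}
Let $E=\{0,1\}$, and call $x$ open if $\omega_x=1$. Let $w$ be any bounded shift-invariant function on the finite connected sets $C\subset S$. Write $\bar C$ for the union of $C$ and its neighbors, and put
\[
 \Phi_A:=\sum_{C:\,\bar C=A}w(C)\,1(C\text{ is an open cluster}).
\]
A site lies in $\bar C$ for at most $2d$ open clusters $C$, so $\|\Phi\|\leq2d\sup|w|$. The supports are connected, and Corollary~\ref{cor_weak} applies. Theorem~\ref{thm_vp} still applies after adding any absolutely summable potential. Infinite clusters carry no weight in the DLR equations.

The same count works for bond percolation. It gives the variational principle for the random-cluster model with any $q>0$, with finite clusters counted, and without appeal to uniqueness of the infinite cluster. It also works for real-valued spins with weights $w_t$ on the components of the level sets $\{x:\omega_x>t\}$, integrated over $t$, provided that $\int\sup|w_t|\,dt<\infty$.

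The next example shows that continuity can fail completely.

\begin{proposition}\label{prop_discontinuous}
Let $d\geq2$, take $w(C):=1(|C|\text{ is even})$, and add the single-site terms $-\beta\omega_x$. If $\beta$ is large, then under every DLR state, almost every configuration is a point of discontinuity of some $\gamma_V$. The model thus satisfies the variational principle but has no almost Gibbs measure.
\end{proposition}

\begin{proof}
Given all other spins, a site is open with probability at least $1/(1+e^{1-\beta})$. For large $\beta$, every DLR state therefore dominates supercritical site percolation. It suffices to prove discontinuity at every $\omega$ that contains an infinite open self-avoiding path.

Let $Q$ be a cube containing the start of the path, and let $y$ be the last site of the path in $\bar Q$. Then $y\notin Q$, and $y$ has a neighbor $x\in Q$. Put $V:=\bar Q\setminus\{y\}$. Compare two fillings of $V$: in the first all sites are closed, and in the second only $x$ is open. Since $y$ is the only neighbor of $x$ outside $V$, the sole change in the clusters is that $x$ joins the cluster of $y$.

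With boundary condition $\omega$ that cluster is infinite, and the ratio of the two probabilities is $e^\beta$. If we close all sites outside a large cube $\Delta_m$, then it is finite, and the ratio is $e^{\beta+1}$ or $e^{\beta-1}$. These boundary conditions converge to $\omega$ as $m\to\infty$.
\end{proof}

\subsection{The loop $O(n)$ model}
Let $d\geq2$. A spin $\alpha\in E$ is a collection of disjoint pairs among the $2d$ half-edges at a site, and $E$ is any nonempty set of such collections. A configuration is admissible if the two halves of each edge are both used or both unused. It then decomposes into finite loops and bi-infinite paths. Give each spin a weight $p(\alpha)>0$ and each finite loop a weight $n>0$. If $E$ consists of the collections of at most one pair, this is the usual loop $O(n)$ model on $\Z^d$. If $E$ consists of all perfect pairings, it is the \emph{fully packed model with crossings}, which is unconstrained.

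The potential is given by $\Phi_{\{x\}}:=-\log p(\omega_x)$ and, for $|A|>1$, by $-\log n$ times the number of loops with vertex set $A$. At most $d$ loops visit a site, so
\[
 \|\Phi\|\leq\max|\log p|+d\,|\log n| .
\]

\begin{corollary}\label{cor_loops}
For all $d\geq2$ and $n>0$, every minimizer, and every local limit of the model on the tori $(\Z/N\Z)^d$, solves the DLR equations in which finite loops have weight $n$ and infinite paths have weight $1$. For the fully packed model with crossings, all conclusions of Corollary~\ref{cor_weak} hold.
\end{corollary}

\begin{proof}
Only the statement on tori needs an argument. Identify the torus with $\Lambda_N$. Constraints that wrap around involve only the boundary layer. The torus Hamiltonian differs from $U_N$ by the weights of loops that use a wrapping edge, and there are $O(N^{d-1})$ such loops. So the torus measures are almost minimal, by Subsection~\ref{ss_finite}. They are invariant under shifts of the torus, so their local limits are limits of their averages. Apply Theorem~\ref{thm_limits}.
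\end{proof}

The proof allows the loop weight to depend on the length or shape of the loop, as long as its logarithm is bounded. It applies equally to permutations of $\Z^d$ with bounded jumps and such cycle weights.

Corollary~\ref{cor_loops} also determines how infinite paths close up. Consider the fully packed model with crossings on the torus. Following a path from a half-edge at the origin until it first returns defines a pairing $\pi$ of these $2d$ half-edges. Let $(\omega,\pi)$ be a subsequential joint limit as $N\to\infty$. Suppose that $k$ distinct infinite paths of $\omega$ visit the origin. The pairing $\pi$ groups them into classes, two paths being in the same class if they are pieces of the same long loop.

\begin{corollary}\label{cor_ewens}
Conditionally on $\omega$, on the event that $k\geq1$ and $n\notin\{1,\dots,k-1\}$, this partition has the Ewens law with parameter $n/2$. That is, a given partition with classes of sizes $m_1,\dots,m_j$ has probability proportional to $(n/2)^j\prod_i(m_i-1)!$.
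\end{corollary}

For $k=2$ and $n\neq1$, the two paths belong to the same loop with probability $2/(n+2)$, whatever the configuration $\omega$. This is a local form of the Poisson--Dirichlet prediction of \cite{GUW,NAHUM}. It does not assert that infinite paths exist.

\begin{proof}
Write $\ell(\alpha,\pi)$ for the number of cycles in the union of two pairings, and $\xi:=\omega_{S\setminus\{0\}}$. On the torus, the law of $\omega_0$ given the other spins is proportional to $p(\alpha)n^{\ell(\alpha,\pi)}$. It depends only on $\pi$, so it passes to the limit. Hence, for some nonnegative function $c_\xi$,
\begin{equation}\label{eq_joint}
 \mathbb P(\omega_0=\alpha,\ \pi\mid\xi)=c_\xi(\pi)\,p(\alpha)\,n^{\ell(\alpha,\pi)} .
\end{equation}
Some half-edges at the origin are joined by finite arcs of $\xi$, and $\pi$ contains these pairs. The other $2k$ half-edges lead to infinity, and $\pi$ is determined by its restriction $\pi'$ to them. A spin $\alpha$, together with the finite arcs, forms $f(\alpha)$ finite loops and induces a pairing $\alpha'$ of these $2k$ half-edges. Every pairing $\alpha'$ arises in this way, and $\ell(\alpha,\pi)=f(\alpha)+\ell(\alpha',\pi')$.

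By Corollary~\ref{cor_loops}, the sum of \eqref{eq_joint} over $\pi$ is proportional to $p(\alpha)n^{f(\alpha)}$. Therefore $\sum_{\pi'}n^{\ell(\alpha',\pi')}c_\xi(\pi')$ does not depend on $\alpha'$. The matrix $(n^{\ell(\alpha',\pi')})$ has constant row sums. Its eigenvalues are the products $\prod_{(i,j)}(n+2j-i-1)$ over the boxes of the Young diagrams of size $k$, where $i$ is the row and $j$ the column \cite{HW,ZJ}. It is thus invertible under our assumption on $n$, and $c_\xi$ is constant.

Given $\omega$, the law of $\pi'$ is now proportional to $n^{\ell(\alpha',\pi')}$. There are $2^{m-1}(m-1)!$ ways to join $m$ given paths into one loop, which gives the stated law.
\end{proof}

\subsection{Potentials with unbounded sums}\label{ss_unbounded}
The counterexample of \cite{KLR} rests on a phase transition in a random environment. The following one shows that, without \eqref{eq_norm}, the principle can fail even when the minimizer is a unique product measure.

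\begin{proposition}\label{prop_counter}
Let $d=1$, let $\lambda$ be uniform on $E=\{-1,1\}$, and fix $a\in(0,1/2)$. There is a potential with
\[
 \sup_\omega\sum_{A\ni0,\ |A|\leq m}|\Phi_A(\omega)|=O(m^{1-a})
\]
such that the series $\varphi$ converges uniformly and $\lambda^S$ is the only minimizer. Under $\lambda^S$, the sum $\sum_{A\ni0}|\Phi_A|$ is integrable and has finitely many nonzero terms almost surely. Yet $\lambda^S$ is not a DLR state.
\end{proposition}

\begin{proof}
Fix a large integer $j_0$ and put $\delta_j:=\min\{1,2^{a(j_0-j)}\}$. Define
\[
 v_0(x):=\omega_x,\qquad v_j(x):=2^{-j}\sum_{i=0}^{2^j-1}v_{j-1}(x+i),\qquad t_j(x):=v_j(x)\,1(|v_j(x)|\leq\delta_j).
\]
Then $v_j(x)$ is a convex combination, with coefficients at most $2^{-j}$, of the spins in an interval $I_j(x)$ of length $2^{j+1}-j-1$. The nonzero terms of the potential are $\Phi_{\{x\}}:=\omega_x=t_0(x)$ and
\[
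 \Phi_{I_j(x)}:=t_j(x)-2^{-j}\sum_{i=0}^{2^j-1}t_{j-1}(x+i)\qquad(j\geq1).
\]
The bound $|\Phi_{I_j(x)}|\leq2\delta_{j-1}$ gives the growth estimate and the uniform convergence of $\varphi$. For shift-invariant $\mu$ the energy telescopes: $u(\mu)=\lim_j\mu(t_j(0))=0$. So $F=s$, whose only minimizer is $\lambda^S$.

The term $\Phi_{I_j(x)}$ vanishes unless one of the $2^j+1$ truncations in its definition is active. In particular, it vanishes identically for $1\leq j\leq j_0$. For $j\geq j_0$, Hoeffding's inequality gives
\[
 \lambda^S(|v_j(x)|>\delta_j)\leq2\exp(-2^{j-1}\delta_j^2)\leq2\exp(-2^{(1-2a)j-1}).
\]
Hence the expected number of nonzero terms $\Phi_A$ with $0\in A$ and $|A|>1$ is finite, and tends to zero as $j_0\to\infty$. For large $j_0$, with positive probability all these terms vanish for both values of $\omega_0$. On that event $\gamma_{\{0\}}$ gives the spin at the origin a law proportional to $e^{-\omega_0}$, which differs from $\lambda$.
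\end{proof}

\begin{thebibliography}{99}

\bibitem{AKN} M.~Aizenman, H.~Kesten, and C.~M. Newman, \emph{Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation}, Comm. Math. Phys. \textbf{111} (1987), 505--531.

\bibitem{BGMT} S.~Barbieri, R.~G\'omez, B.~Marcus, and S.~Taati, \emph{Equivalence of relative Gibbs and relative equilibrium measures for actions of countable amenable groups}, Nonlinearity \textbf{33} (2020), 2409--2454.

\bibitem{BK} R.~M. Burton and M.~Keane, \emph{Density and uniqueness in percolation}, Comm. Math. Phys. \textbf{121} (1989), 501--505.

\bibitem{BS} R.~Burton and J.~E. Steif, \emph{Non-uniqueness of measures of maximal entropy for subshifts of finite type}, Ergodic Theory Dynam. Systems \textbf{14} (1994), 213--235.

\bibitem{EV} A.~C.~D. van Enter and E.~A. Verbitskiy, \emph{On the variational principle for generalized Gibbs measures}, arXiv:math-ph/0410052 (2004).

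\bibitem{FLR} R.~Fern\'andez, A.~Le Ny, and F.~Redig, \emph{Variational principle and almost quasilocality for renormalized measures}, J. Stat. Phys. \textbf{111} (2003), 465--478.

\bibitem{GEORGII} H.-O. Georgii, \emph{Gibbs measures and phase transitions}, 2nd ed., De Gruyter, 2011.

\bibitem{GUW} C.~Goldschmidt, D.~Ueltschi, and P.~Windridge, \emph{Quantum Heisenberg models and their probabilistic representations}, Contemp. Math. \textbf{552} (2011), 177--224.

\bibitem{GRIMMETT} G.~Grimmett, \emph{The random-cluster model}, Springer, 2006.

\bibitem{HH} N.~Halberstam and T.~Hutchcroft, \emph{Uniqueness of the infinite tree in low-dimensional random forests}, arXiv:2302.12224 (2023).

\bibitem{HW} P.~Hanlon and D.~Wales, \emph{On the decomposition of Brauer's centralizer algebras}, J. Algebra \textbf{121} (1989), 409--445.

\bibitem{KLR} C.~K\"ulske, A.~Le Ny, and F.~Redig, \emph{Relative entropy and variational properties of generalized Gibbsian measures}, Ann. Probab. \textbf{32} (2004), 1691--1726.

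\bibitem{LT} P.~Lammers and M.~Tassy, \emph{Variational principle for weakly dependent random fields}, arXiv:1907.05414 (2019).

\bibitem{LR} O.~E. Lanford and D.~Ruelle, \emph{Observables at infinity and states with short range correlations in statistical mechanics}, Comm. Math. Phys. \textbf{13} (1969), 194--215.

\bibitem{MRV} C.~Maes, F.~Redig, and A.~Van Moffaert, \emph{Almost Gibbsian versus weakly Gibbsian measures}, Stochastic Process. Appl. \textbf{79} (1999), 1--15.

\bibitem{MEYEROVITCH} T.~Meyerovitch, \emph{Gibbs and equilibrium measures for some families of subshifts}, Ergodic Theory Dynam. Systems \textbf{33} (2013), 934--953.

\bibitem{NAHUM} A.~Nahum, J.~T. Chalker, P.~Serna, M.~Ortu\~no, and A.~M. Somoza, \emph{Length distributions in loop soups}, Phys. Rev. Lett. \textbf{111} (2013), 100601.

\bibitem{QT} A.~Quitmann and L.~Taggi, \emph{Macroscopic loops in the Bose gas, Spin $O(N)$ and related models}, arXiv:2201.04047 (2022).

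\bibitem{RUELLE} D.~Ruelle, \emph{Thermodynamic formalism}, 2nd ed., Cambridge University Press, 2004.

\bibitem{SEPPALAINEN} T.~Sepp\"al\"ainen, \emph{Entropy for translation-invariant random-cluster measures}, Ann. Probab. \textbf{26} (1998), 1139--1178.

\bibitem{ZJ} P.~Zinn-Justin, \emph{Jucys--Murphy elements and Weingarten matrices}, Lett. Math. Phys. \textbf{91} (2010), 119--127.

\end{thebibliography}

\end{document}
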